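\documentclass[letterpaper,11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}{Example}[section]

\newcommand{\cf}{\mathcal{F}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\spine}{\mathrm{Spine}}
\newcommand{\legs}{\mathrm{Legs}}
\newcommand{\adap}{\mathrm{ADAPT}}
\newcommand{\nonadap}{\mathrm{NONADAPT}}

\title{The Price of Weights in $k$-Extendible Systems:\\ Tight Bounds for Stochastic Probing and Streaming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of selecting a maximum-weight feasible set with limited access to the elements. In stochastic probing, the loss is measured by the adaptivity gap, which compares the best adaptive and non-adaptive probing policies. In single-pass streaming, it is measured by the best approximation ratio attainable with small memory. For $k$-extendible constraints, the loss in both models is $\Theta(k)$ with unit weights, while the best upper bound with general weights is $O(k\log k)$ (Bradac, Singla and Zuzic, 2019; Feldman and Haba, 2019).

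We prove that the extra logarithm is necessary, so the answer in both models is $\Theta(k\log k)$. For the larger class of $k$-systems, we prove that the answer in both models is $\Theta(k^2)$. For intersections of $k$ matroids, we place the adaptivity gap between $\Omega(k/\log k)$ and $O(k)$. Our lower bounds start from an idea that Ezra and Garbuz (2023) used to measure the value of knowing the arrival order: a tree of symmetric choices, in which the good choices are identified only by what comes later.
\end{abstract}

\section{Introduction}
Intersections of $k$ matroids, $k$-extendible systems \cite{mestre}, and $k$-systems form a standard increasing hierarchy of feasibility constraints. For all three, the greedy algorithm finds a feasible set whose weight is at least a $1/k$ fraction of the optimum \cite{jenkyns,kortehausmann}. With unit weights, greedy may scan the elements in any order. With general weights it has to scan them from heavy to light, and there are two well-studied models in which its analysis breaks down for this reason.

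The first model is \emph{stochastic probing} \cite{gn13,gns16,gns17}. Every element is active independently with a known probability. A decision-maker probes elements, subject to a probing constraint, and then selects a feasible set among those found active. An optimal policy may be a decision tree of exponential size, so one would like to choose all probes in advance. The factor lost by doing so is the \emph{adaptivity gap}. Bradac, Singla and Zuzic \cite{bsz} proved that for $k$-extendible systems the gap is between $k$ and $2k$ with unit weights, and between $k$ and $O(k\log k)$ with general weights.

The second model is \emph{single-pass streaming}. The elements arrive in an adversarial order, and the algorithm can store only a few of them. For intersections of $k$ matroids an $O(k)$-approximation is known \cite{buyback,ck}. For $k$-systems the best known ratio is the $O(k^2)$ of Crouch and Stubbs \cite{cs}, which Feldman and Haba \cite{fh} improved to $O(k\log k)$ for $k$-extendible systems.

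To our knowledge, no lower bound superlinear in $k$ was known in either model. This leaves the question of whether weights really make these problems harder, or whether the extra factors come only from the way the algorithms combine different weight classes.

We answer this question by building on a construction of Ezra and Garbuz \cite{eg}, who compared online algorithms that know the arrival order with those that do not. Their feasible sets are chains in a tree, and siblings are symmetric under the constraint. Whether a sibling is a good choice is encoded only in the way the input continues after it. A streaming algorithm and a non-adaptive policy both have to commit before such a continuation is known.

\subsection{Our Contribution, Techniques, and Challenges}
The following table summarizes the results. All entries are for general weights.

\begin{center}
\begin{tabular}{llll}
\hline
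Constraint & Quantity & Previous bounds & With this paper\\
\hline
$k$-extendible & adaptivity gap & $\Omega(k)$, $O(k\log k)$ & $\Theta(k\log k)$\\
$k$-extendible & streaming ratio & $\Omega(k)$, $O(k\log k)$ & $\Theta(k\log k)$\\
$k$-system & adaptivity gap & $\Omega(k)$ & $\Theta(k^2)$\\
$k$-system & streaming ratio & $\Omega(k)$, $O(k^2)$ & $\Theta(k^2)$\\
$k$ matroids & adaptivity gap & $\Omega(\sqrt{k})$, $O(k\log k)$ & $\Omega(k/\log k)$, $O(k)$\\
\hline
\end{tabular}
\end{center}

We begin with $k$-extendible systems, and recall a version of the example behind the known linear bound.

\begin{example}[\cite{bsz}]\label{ex:tree}
The elements are the non-root vertices of a tree of depth $k$ and very large degree. Each has weight $1$ and is active with probability $1/k$. The feasible sets are the chains, that is, the subsets of root-to-leaf paths. This system is $k$-extendible because its sets have size at most $k$. A policy may probe the children of the vertices of one path. An adaptive policy walks down through active children and collects almost $k$. A non-adaptive policy finds one active element on its path in expectation, and can use at most one element off the path.
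\end{example}

It is tempting to combine $\log k$ versions of Example~\ref{ex:tree} with geometrically increasing weights and geometrically decreasing sizes. If the versions do not interact, they can be solved separately, and the gap stays $O(k)$. If they are concatenated into one deep tree, then a single element can conflict with nearly all of a feasible set, and the system is far from $k$-extendible. Our first result comes from an interaction that lies between these two extremes.

\paragraph*{Result A (Theorem~\ref{thm:ext}):} For weighted $k$-extendible systems, the worst-case adaptivity gap and the optimal single-pass semi-streaming ratio are both $\Theta(k\log k)$.
\medskip

We cut one deep tree into blocks of $d=\Theta(k)$ consecutive layers, and impose the chain constraint only within each block. The blocks are grouped into $\log d$ phases. From one phase to the next, the weights double and the number of blocks halves. As in \cite{eg}, the good children are determined by the continuation. There, half of the children are good, which is enough against irrevocable decisions. Here only one child out of many is good, since our algorithms can keep many candidates. They therefore end up holding almost only \emph{legs}, which are the siblings of vertices on the good path.

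The new ingredient is that each element tolerates only a limited weight of legs from earlier phases, and that these tolerances are \emph{staggered}: the $i$-th layer of a block tolerates weight $i/d$. One phase's worth of legs then excludes all later phases. On the other hand, one additional leg crosses the tolerance of only a few layers in each later block. The later phases shrink geometrically, so this adds up to $O(d)$ elements, and the system is $O(d)$-extendible.

Result A also shows that the $O(k\log k)$ streaming guarantee of Haba, Kazemi, Feldman and Karbasi \cite{hkfk} for submodular objectives is asymptotically optimal.

\medskip
We next turn to $k$-systems. These restrict only the sizes of maximal feasible sets, so a single element is allowed to exclude many others.

\paragraph*{Result B (Theorem~\ref{thm:sys}):} For weighted $k$-systems, the worst-case adaptivity gap and the optimal single-pass semi-streaming ratio are both $\Theta(k^2)$.
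\medskip

Here we use $d$ phases, and every element allows legs in only a $1/d$ fraction of the blocks of each earlier phase. The main step is to show that this creates no small maximal sets. We also prove the matching upper bound of $2k^2$ on the adaptivity gap.

\medskip
Finally, we consider intersections of $k$ matroids, for which the tree of \cite{bsz} gives an adaptivity gap of $\Omega(\sqrt{k})$.

\paragraph*{Result C (Theorem~\ref{thm:mat}):} For weighted intersections of $k$ matroids, the adaptivity gap is at most $16k+4$. It can be $\Omega(k/\log k)$, even for partition matroids with unit weights.
\medskip

Unlike Results A and B, this result is not tight, and a logarithmic factor remains. It is enough to show that $k$-extendible systems have an asymptotically larger adaptivity gap than matroid intersections. For the lower bound, every pair of layers of the tree compares a single bit, so a wrong child is compatible with a given later layer with probability about one half.

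\subsection{Further Related Work}
\paragraph*{Hard instances on trees.}
Trees in which a policy may probe a path and its children were used for adaptivity gaps by Gupta, Nagarajan and Singla \cite{gns17} and in \cite{bsz}, before the work of \cite{eg} on arrival orders. Rubinstein and Singla \cite{rs} combined such trees with many weight scales and with error-correcting codes. They obtained an adaptivity gap of $\tilde\Omega(\log^2 n)$ for general downward-closed constraints on $n$ elements, nearly matching the upper bound of Li, Liu and Zhang \cite{llz}. That work shows that weights can increase the gap as a function of $n$. We follow it in using scales of equal total value, and in the terms spine and leg. Our additional difficulty is to link the scales while keeping the parameter $k$ small.

\paragraph*{Streaming.}
Feldman, Harshaw and Karbasi \cite{fhk} proved that, even offline, polynomially many queries cannot give a ratio of $o(k)$ for $k$-extendible systems. Feldman, Norouzi-Fard, Svensson and Zenklusen \cite{fnsz} proved streaming lower bounds that are linear in $k$ for matroid intersections. Revealing the important item of a batch only after the batch has passed is a standard device in such proofs; see also Cormode, Dark and Konrad \cite{cdk}.

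\paragraph*{Prophet inequalities for matroid intersections.}
A similar gap between $\sqrt{k}$ and $k$ was open for prophet inequalities \cite{kw,svw}, until Fotakis, Platanos and Tolias \cite{fpt} proved a lower bound of $\Omega(k/\log k)$. Their bound concerns irrevocable online selection. In Result C, the non-adaptive policy sees the outcomes of all of its probes before it selects.

\section{Model}
A \emph{system} $(E,\cf)$ consists of a finite ground set $E$ and a nonempty downward-closed family $\cf\subseteq 2^E$ of \emph{feasible} sets. Each element $e$ has a weight $w(e)\geq 0$. For $X\subseteq E$, we write $w(X)=\sum_{e\in X}w(e)$, $X+e=X\cup\{e\}$, and $X_{\geq\theta}=\{e\in X\mid w(e)\geq\theta\}$. We let $f(X)$ be the maximum weight of a feasible subset of $X$. The \emph{rank} is the maximum size of a feasible set. Logarithms are in base $2$, and $[j]=\{1,\ldots,j\}$.

The system is \emph{$k$-extendible} if, whenever $A\subseteq B\in\cf$, $e\notin B$ and $A+e\in\cf$, there is a set $Y\subseteq B\setminus A$ with $|Y|\leq k$ and $(B\setminus Y)+e\in\cf$. It is a \emph{$k$-system} if, for every $Z\subseteq E$, every inclusion-maximal feasible $G\subseteq Z$ and every feasible $O\subseteq Z$, we have $|O|\leq k|G|$. Both properties are preserved by increasing $k$ and by restricting the ground set.

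\paragraph*{Stochastic probing.}
An instance consists of a weighted system, probabilities $(p_e)_{e\in E}$, and a downward-closed probing constraint $\cp\subseteq 2^E$. Element $e$ is active with probability $p_e$, independently of the others. An adaptive policy probes elements one at a time and learns whether each is active. The set $Q$ of probed elements must belong to $\cp$, and the reward is the value of $f$ on the active elements of $Q$. A non-adaptive policy chooses $Q\in\cp$ in advance. We denote the optimal expected rewards by $\adap$ and $\nonadap$. The adaptivity gap of the instance is $\adap/\nonadap$.

\paragraph*{Streaming.}
The $n$ elements of a weighted system arrive once, in a fixed adversarial order. An algorithm \emph{with buffer size $M$} stores at most $M$ elements at any time, and cannot recover an element that it has dropped. Its output is a feasible subset of the final buffer. We allow randomness, unlimited computation and auxiliary memory, and feasibility queries on any set of elements that have already arrived. The algorithm has \emph{ratio} $\alpha$ if the expected weight of its output is at least $f(E)/\alpha$ on every input. It is \emph{semi-streaming} if $M$ is at most the rank times a polynomial in $k$ and $\log n$. Our lower bounds apply to much larger buffers. They also hold when memory is counted in bits (Lemma~\ref{lem:hard}(c)).

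We use the following known upper bounds, only to conclude that our lower bounds are tight.

\begin{theorem}\label{thm:known}
For every $k\geq 2$:
\begin{itemize}
\item Every probing instance with a weighted $k$-extendible system has adaptivity gap $O(k\log k)$ \cite{bsz}.
\item There is a semi-streaming algorithm with ratio $O(k\log k)$ for weighted $k$-extendible systems \cite{fh}, and one with ratio $O(k^2)$ for weighted $k$-systems \cite{cs}.
\end{itemize}
\end{theorem}

We also use Fano's inequality in the following form. Let $\tau$ be uniform on $\{0,1\}^m$ and independent of $W$. Then any function of $(\sigma,W)$ equals $\tau$ with probability at most $(I(\tau;\sigma\mid W)+1)/m$, where $I$ denotes mutual information.

\section{A Tree with a Hidden Path}\label{sec:tree}
In this section, we describe the part of the construction that is common to Results A and B.

Fix integers $d,N\geq 2$ and $L\geq1$, and positive integers $r_1,\ldots,r_L$. Let $R=\sum_{a=1}^L r_a$ and $T=dR$. The ground set is the set of strings
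$$E=\bigcup_{t=1}^T[N]^t.$$
The \emph{depth} of a string $s$ is its length $|s|$. We write $s_t$ for its $t$-th symbol and $s_{[t]}$ for its prefix of length $t$. Its \emph{parent} is $s^-=s_{[|s|-1]}$, which may be the empty string. Two strings are \emph{comparable} if one is a prefix of the other.

We split the depths $1,\ldots,T$ into $R$ consecutive intervals of length $d$, called \emph{blocks}. The first $r_1$ blocks form \emph{phase} $1$, the next $r_2$ blocks form phase $2$, and so on. An element $s$ belongs to the block and the phase of its depth. We denote its phase by $\ph(s)$, and the position of its depth within its block by $\pos(s)\in[d]$. Its weight is
$$w(s)=1/r_{\ph(s)}.$$
A set $X\subseteq E$ is \emph{chained} if every two of its elements in the same block are comparable. A chained set has at most one element of each depth, and hence at most $d$ elements in each block.

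An element $u$ is a \emph{leg} of $s$ if $|u|\leq|s|$, the parent $u^-$ is a prefix of $s$, and $u$ is not a prefix of $s$. For $a<\ph(s)$, let $\Lambda_a(s)$ be the set of legs of $s$ in phase $a$, and let
$$\Lambda(s)=\bigcup_{a<\ph(s)}\Lambda_a(s).$$
The set $\Lambda(s)$ is determined by the symbols of $s$ that precede its phase. Therefore,
\begin{equation}\label{eq:same}
\Lambda(s)=\Lambda(s')\quad\text{whenever $s$ and $s'$ are comparable and in the same block.}
\end{equation}

For a leaf $h\in[N]^T$, let $\spine(h)=\{h_{[1]},\ldots,h_{[T]}\}$, and let $\legs(h)$ be the set of all legs of $h$. Each phase contributes weight $d$ to the spine, so $w(\spine(h))=dL$. Let $K_t(h)$ be the set of the $N$ children of $h_{[t-1]}$, and let
$$K(h)=\bigcup_{t=1}^T K_t(h)=\spine(h)\cup\legs(h).$$

\begin{lemma}\label{lem:basic}
Let $h\in[N]^T$.
\begin{enumerate}
\item[(a)] The set $\spine(h)$ is chained, and it is disjoint from $\Lambda(s)$ for every $s\in\spine(h)$.
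\item[(b)] If $X\subseteq\legs(h)$ is nonempty and chained, and $s$ is its deepest element, then $w(X)\leq 1+w(X\cap\Lambda(s))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because any two prefixes of $h$ are comparable, whereas a leg of $s$ is not comparable with $s$.

For part (b), all proper prefixes of a leg of $h$ are prefixes of $h$, so distinct legs of $h$ are incomparable. Hence $X$ has at most one element in each block, and its elements in phase $\ph(s)$ weigh at most $1$ in total. Every $u\in X$ from an earlier phase has $|u|\leq|s|-1$, and $s$ agrees with $h$ on the first $|s|-1$ symbols. Thus $u\in\Lambda(s)$.
\end{proof}

The next lemma shows that a chained set contains few legs, even when we count the legs of many different strings.

\begin{lemma}\label{lem:few}
Let $X$ be chained, let $S\subseteq E$ be nonempty, and let $\mathcal{B}$ be a collection of blocks. At most $|\mathcal{B}|+|S|-1$ elements of $X$ lie in a block of $\mathcal{B}$ and are legs of some member of $S$.
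\end{lemma}
\begin{proof}
Call a string \emph{branching} if two different children of it are prefixes of members of $S$. The prefixes of members of $S$ form a rooted tree with at most $|S|$ leaves, so there are at most $|S|-1$ branching strings.

In each block of $\mathcal{B}$, set aside the deepest of the elements that we are counting. Let $u$ be any remaining one, and say it is a leg of $s\in S$. Its block contains a deeper $u'\in X$ that is a leg of some $s'\in S$. Since $X$ is chained, $u$ is a prefix of the parent of $u'$, and hence of $s'$. On the other hand, $s_{[|u|]}$ is a child of $u^-$ different from $u$. So $u^-$ is branching. The map $u\mapsto u^-$ is injective on $X$, because the elements of $X$ have distinct depths. The bound follows.
\end{proof}

We call a downward-closed family $\cf$ of chained sets \emph{hard} if, for every $h\in[N]^T$,
\begin{equation}\label{eq:hard}
\spine(h)\in\cf,\qquad\text{and}\qquad w(X)\leq 2\ \text{ for all $X\in\cf$ with $X\subseteq\legs(h)$.}
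\end{equation}
A hard family gives lower bounds in both of our models.

\begin{lemma}\label{lem:hard}
Let $\cf$ be hard.
\begin{enumerate}
\item[(a)] If $N\geq 2dL$, there is a probing instance on $(E,\cf)$, with identical probabilities, whose adaptivity gap is at least $dL/4$.
\item[(b)] On restrictions of $(E,\cf)$ to $n=NT$ elements, every streaming algorithm with buffer size at most $n/(TdL)$ has ratio at least $dL/3$.
\item[(c)] Replace every element of $E$ by $2^{2dL}$ parallel copies, and let the stream consist of $n=NT$ of these copies. Consider an algorithm that knows the whole system, keeps at most $n/T$ bits between arrivals, and outputs any feasible set, receiving the weight of those output elements that appeared in the stream. Its ratio, relative to the best feasible subset of the stream, is at least $dL/3$.
\end{enumerate}
\end{lemma}

In part (c), a set of copies is feasible if its members are copies of distinct elements that form a set in $\cf$. This preserves $k$-extendibility: if $B$ contains another copy of the element being added, we remove that copy, and otherwise we use the exchange in $\cf$. It also preserves being a $k$-system, since maximal feasible subsets project to maximal feasible subsets of the same size.

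\begin{proof}
(a) Every element is active with probability $p=1/(dL)$, and $\cp$ consists of all subsets of the sets $K(h)$. An adaptive policy starts at the root and repeats the following step $T$ times. It probes all children of the current vertex, and moves to an active child if there is one, and to an arbitrary child otherwise. If it ends at $h$, then it has probed exactly $K(h)$. At each depth, the chosen child is active with probability $1-(1-p)^N\geq 1-e^{-2}>3/4$. Since $\spine(h)$ is feasible, $\adap\geq 3dL/4$.

A non-adaptive policy probes a subset of some fixed $K(h)$. By~\eqref{eq:hard}, it collects at most $2$ from $\legs(h)$. The active elements of $\spine(h)$ have expected weight $p\cdot dL=1$. Thus $\nonadap\leq 3$.

\medskip
(b) Draw $h$ uniformly from $[N]^T$. The stream has $T$ rounds, and round $t$ presents $K_t(h)$ in the order of the last symbol. The optimum is at least $dL$.

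Everything that the algorithm sees up to the end of round $t$, including the answers to its queries, is determined by $h_{[t-1]}$ and its own random bits. Given these, the buffer is fixed and $h_t$ is uniform. So $h_{[t]}$ is in the buffer at that time with probability at most $M/N\leq 1/(dL)$, and otherwise it cannot be output. The expected weight of the output is therefore at most $1$ on the spine, and at most $2$ on the legs. By averaging, it is at most $3$ for some fixed $h$.

\medskip
(c) Let $m=2dL$, and name the copies of each element by tags in $\{0,1\}^m$. We use the stream of part (b), where the $x$-th element of round $t$ carries an independent uniform tag $\tau_{t,x}$.

Fix $t$. Let $W$ consist of the algorithm's random bits, all symbols of $h$ other than $h_t$, and the tags of all other rounds. Let $\sigma$ be the memory after round $t$. It is a function of $W$ and $\tau_{t,1},\ldots,\tau_{t,N}$, and $h_t$ is independent of all these variables. The tags of round $t$ are independent given $W$, and $\sigma$ consists of $N$ bits, so
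$$\sum_{x=1}^N I(\tau_{t,x};\sigma\mid W)\leq I(\tau_{t,1},\ldots,\tau_{t,N};\sigma\mid W)\leq N.$$
Given $h_t=x$, the output is a function of $(\sigma,W)$. It contains at most one copy of $h_{[t]}$, and this copy counts only if its tag is $\tau_{t,x}$. Applying Fano's inequality and averaging over $x$, this happens with probability at most $2/m=1/(dL)$. We conclude as in part (b).
\end{proof}

\section{$k$-Extendible Feasibility Constraints}
In this section, we construct a hard family that is $O(d)$-extendible and has $\log d$ phases.

\begin{theorem}\label{thm:ext}
Let $k\geq 16$, and let $\gamma=\frac{k}{32}\log\frac{k}{8}$.
\begin{enumerate}
\item[(a)] There is a probing instance with a weighted $k$-extendible system whose adaptivity gap is at least $\gamma$.
\item[(b)] For infinitely many $n$, every streaming algorithm with buffer size at most $n/(k^3\log k)$ has ratio at least $\gamma$ on weighted $k$-extendible systems with $n$ elements and rank at most $k^2$.
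\end{enumerate}
Consequently, the worst-case adaptivity gap and the optimal semi-streaming ratio for weighted $k$-extendible systems are $\Theta(k\log k)$.
\end{theorem}

\begin{proof}
Let $d=2^L$ be the largest power of $2$ with $4d\leq k$, so that $d>k/8$. We use the tree of Section~\ref{sec:tree} with $r_a=2^{L-a}$ and an arbitrary $N\geq2$. Then $R=d-1$, every $r_a$ divides $d$, and
\begin{equation}\label{eq:tail}
\sum_{b>a}r_b<r_a\qquad\text{for every $a\in[L]$.}
\end{equation}
Let $\cf$ be the family of chained sets $X$ that satisfy
\begin{equation}\label{eq:tol}
w(X\cap\Lambda(s))\leq\frac{\pos(s)}{d}\qquad\text{for every $s\in X$.}
\end{equation}
This family is downward-closed.

\begin{claim}\label{cl:ext-hard}
The family $\cf$ is hard.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:basic}(a), every spine is chained and makes the left-hand side of~\eqref{eq:tol} zero. The right-hand side of~\eqref{eq:tol} is at most $1$. Hence, by Lemma~\ref{lem:basic}(b), every feasible subset of $\legs(h)$ has weight at most $2$.
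\end{proof}

\begin{claim}\label{cl:ext}
The system $(E,\cf)$ is $4d$-extendible.
\end{claim}
\begin{proof}
Let $A\subseteq B\in\cf$ and $e\notin B$ be such that $A+e\in\cf$, and let $a=\ph(e)$. We remove from $B$ the union $Y$ of the following three sets:
\begin{align*}
Y_1&=\{u\in B\setminus A\mid u\text{ is in the block of }e\},\\
Y_2&=\{u\in B\setminus A\mid u\in\Lambda(s)\text{ for some }s\in B+e\},\\
Y_3&=\{s\in B\setminus A\mid w((A+e)\cap\Lambda(s))>\pos(s)/d\}.
\end{align*}

We first check that $Z=(B\setminus Y)+e$ is feasible. Within the block of $e$, the set $Z$ coincides with $A+e$. Within any other block, it is a subset of $B$. So $Z$ is chained. Now let $s\in Z$. Since $Y_2$ was removed,
$$Z\cap\Lambda(s)\subseteq(A+e)\cap\Lambda(s).$$
If $s\in A+e$, the set on the right has weight at most $\pos(s)/d$ because $A+e$ is feasible. If $s\in B\setminus A$, the same bound holds because $s\notin Y_3$. Thus $Z$ satisfies~\eqref{eq:tol}.

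It remains to bound $|Y|$. Since $B$ is chained, $|Y_1|\leq d$.

To bound $|Y_2|$, let $S$ consist of $e$ and one element of $B$ from each block that $B$ meets. Then $|S|\leq R+1$. By~\eqref{eq:same}, every element of $Y_2$ is a leg of a member of $S$. Lemma~\ref{lem:few}, applied to $B$ and the collection of all blocks, gives $|Y_2|\leq 2R<2d$.

To bound $|Y_3|$, let $s\in Y_3$ and put $\lambda=w(A\cap\Lambda(s))$. Since $B$ is feasible and contains both $A$ and $s$, we have $\lambda\leq\pos(s)/d$. It follows that $e\in\Lambda(s)$, so $\ph(s)>a$, and that
$$d\lambda\leq\pos(s)<d\lambda+\frac{d}{r_a}.$$
By~\eqref{eq:same}, the value $\lambda$ is the same for all elements of $B$ in a given block. These elements have distinct positions, and the displayed interval contains exactly $d/r_a$ integers. So each block contains at most $d/r_a$ elements of $Y_3$. By~\eqref{eq:tail}, there are fewer than $r_a$ blocks after phase $a$. Therefore $|Y_3|\leq d$, and $|Y|\leq 4d$.
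\end{proof}

By Claims~\ref{cl:ext-hard} and~\ref{cl:ext}, the family $\cf$ is hard and $k$-extendible for every $N$. Its rank is at most $T\leq d^2\leq k^2$. Moreover, $dL/4\geq\gamma$ and $TdL\leq k^3\log k$. Parts (a) and (b) now follow from Lemma~\ref{lem:hard}. For fixed $k$, the rank stays bounded as $n$ grows, so part (b) applies to every semi-streaming algorithm. The matching upper bounds are given by Theorem~\ref{thm:known}.
\end{proof}

\section{$k$-Systems}
In this section, we show that for $k$-systems the weights cost a full additional factor of $k$.

\begin{theorem}\label{thm:sys}
Let $k\geq 10$.
\begin{enumerate}
\item[(a)] There is a probing instance with a weighted $k$-system whose adaptivity gap is at least $k^2/400$.
\item[(b)] For infinitely many $n$, every streaming algorithm with buffer size at most $n/k^k$ has ratio at least $k^2/400$ on weighted $k$-systems with $n$ elements and rank at most $k^k$.
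\item[(c)] Every probing instance with a weighted $k$-system has adaptivity gap at most $2k^2$.
\end{enumerate}
Consequently, the worst-case adaptivity gap and the optimal semi-streaming ratio for weighted $k$-systems are $\Theta(k^2)$.
\end{theorem}

\begin{proof}
Let $d=\lfloor k/5\rfloor\geq2$. We use the tree of Section~\ref{sec:tree} with $L=d$, $r_a=d^{d-a}$, and an arbitrary $N\geq2$. Note that $r_a/d$ is an integer for every $a<L$. Let $\cf$ be the family of chained sets $X$ that satisfy
\begin{equation}\label{eq:quota}
|X\cap\Lambda_a(s)|\leq\frac{r_a}{d}\qquad\text{for every $s\in X$ and every $a<\ph(s)$.}
\end{equation}
This family is downward-closed and contains all singletons.

\begin{claim}\label{cl:sys-hard}
The family $\cf$ is hard.
\end{claim}
\begin{proof}
Spines are feasible by Lemma~\ref{lem:basic}(a). If $s\in X\in\cf$, then~\eqref{eq:quota} gives $w(X\cap\Lambda_a(s))\leq 1/d$ for each of the fewer than $d$ phases $a<\ph(s)$. So $w(X\cap\Lambda(s))\leq 1$, and Lemma~\ref{lem:basic}(b) completes the proof.
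\end{proof}

\begin{claim}\label{cl:sys}
The system $(E,\cf)$ is a $5d$-system.
\end{claim}
\begin{proof}
Let $Z\subseteq E$ be nonempty, let $G$ be a maximal feasible subset of $Z$, and let $O\subseteq Z$ be feasible. Then $G$ is nonempty. Call a phase $a<L$ \emph{crowded} if $G$ has at least $r_a/d$ elements in it. Summing over these phases gives
\begin{equation}\label{eq:crowded}
\sum_{a\text{ crowded}}r_a\leq d|G|.
\end{equation}

At most $d|G|$ elements of $O$ lie in blocks that meet $G$. Let $o$ be any other element of $O$. The set $G+o$ is chained, and it is infeasible by the maximality of $G$. So it violates~\eqref{eq:quota} for some $s\in G+o$ and some $a<\ph(s)$. There are two cases.

In the first case, $s\in G$. Since $G$ is feasible, we must have $o\in\Lambda_a(s)$ and $|G\cap\Lambda_a(s)|=r_a/d$. Thus $o$ lies in a crowded phase and is a leg of a member of $G$. We apply Lemma~\ref{lem:few} with $X=O$, $S=G$, and the blocks of the crowded phases. By~\eqref{eq:crowded}, there are at most $(d+1)|G|$ such elements $o$.

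In the second case, $s=o$. Then $|G\cap\Lambda_a(o)|>r_a/d$, so $o$ lies after a crowded phase. Let $a^*$ be the first crowded phase. The number of elements of $O$ after phase $a^*$ is at most
$$d\sum_{b>a^*}r_b\leq\frac{d}{d-1}\cdot r_{a^*}\leq 2r_{a^*}\leq 2d|G|.$$

Altogether, $|O|\leq(4d+1)|G|\leq 5d|G|$.
\end{proof}

We have $dL/4=d^2/4\geq k^2/400$. Also $T\leq 2d^d$, so $TdL\leq 2d^{d+2}\leq k^k$. Parts (a) and (b) follow from Claims~\ref{cl:sys-hard} and~\ref{cl:sys} and Lemma~\ref{lem:hard}.

\medskip
For part (c), we use the random-path policy of \cite{gns17}. As in \cite{bsz}, we analyze it through the union of the simulated and the real outcomes. Fix a deterministic optimal adaptive policy. Let $V$ and $V'$ be two independent samples of the set of active elements, and let $Q$ be the set that the policy probes when the active set is $V$. Since $Q\in\cp$ is independent of $V'$,
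\begin{equation}\label{eq:walk}
\adap=\Ex[f(Q\cap V)]\qquad\text{and}\qquad\nonadap\geq\Ex[f(Q\cap V')].
\end{equation}
The \emph{merged sequence} lists the elements of $Q\cap(V\cup V')$ in the order in which they are probed. An \emph{online rule} scans this sequence and decides whether to admit each element, as a deterministic function of the sequence up to and including that element. The following claim holds for every system.

\begin{claim}\label{cl:half}
Let $U$ be the set of elements admitted by an online rule. For every $e\in E$, it holds that $\Pr[e\in U\cap V']\geq\frac12\Pr[e\in U]$.
\end{claim}
\begin{proof}
Let $H$ be the event that the policy probes $e$, and that the rule would admit $e$ if it were appended to the merged sequence at that moment. This event depends only on the states of elements other than $e$. Therefore $\Pr[e\in U\cap V']=\Pr[H]\cdot p_e$, while $\Pr[e\in U]=\Pr[H]\cdot(2p_e-p_e^2)$.
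\end{proof}

We combine this claim with the weight thresholds of Crouch and Stubbs \cite{cs}. For $\theta>0$, consider the online rule that admits every element of weight at least $\theta$ that keeps the admitted set feasible, and let $G_\theta$ be the resulting set. Let $O$ be a maximum-weight feasible subset of $Q\cap V$. The set $G_\theta$ is maximal in $(Q\cap(V\cup V'))_{\geq\theta}$, so $|G_\theta|\geq|O_{\geq\theta}|/k$.

Let $J$ be obtained by running greedy on $Q\cap V'$ in order of decreasing weight. Then $J_{\geq\theta}$ is maximal in $(Q\cap V')_{\geq\theta}$, so $|J_{\geq\theta}|\geq|G_\theta\cap V'|/k$. By Claim~\ref{cl:half},
$$\Ex[w(J)]=\int_0^\infty\Ex\big[|J_{\geq\theta}|\big]\,d\theta\geq\frac{1}{2k}\int_0^\infty\Ex\big[|G_\theta|\big]\,d\theta\geq\frac{1}{2k^2}\int_0^\infty\Ex\big[|O_{\geq\theta}|\big]\,d\theta=\frac{\Ex[w(O)]}{2k^2}.$$
Together with~\eqref{eq:walk}, this proves part (c). The matching streaming upper bound is given by Theorem~\ref{thm:known}.
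\end{proof}

\section{Intersections of $k$ Matroids}
In this section, we show that the superlinear gap of Theorem~\ref{thm:ext} cannot occur for matroid intersections, and that a nearly linear gap can.

\begin{theorem}\label{thm:mat}
Let $k\geq 3$. Every probing instance whose system is a weighted intersection of $k$ matroids has adaptivity gap at most $16k+4$. There is an instance with $k$ partition matroids, unit weights and identical probabilities whose adaptivity gap is at least
$$\frac{(1-1/e)(k-1)}{2\log(k-1)+4}.$$
\end{theorem}

\begin{proof}
We start with the upper bound. We may assume that all singletons are feasible, since other elements can be ignored by the rule below. Define $V$, $V'$, $Q$ and the merged sequence as in the previous section. On this sequence we run the standard exchange algorithm for matroid intersections \cite{buyback,ck}.

The algorithm maintains a feasible set $J$, which is initially empty. When $e$ arrives, consider each matroid $i$ in which $J+e$ is dependent, and let $c_i$ be a lightest element other than $e$ in the unique circuit of $J+e$. Let $C$ be the set of these elements $c_i$. If $w(e)\geq 4w(C)$, the algorithm admits $e$ and replaces $J$ by $(J\setminus C)+e$. Otherwise it rejects $e$. This is an online rule. Let $U$ be the set of all elements that were ever admitted, and from now on let $J$ be the final set. Each admitted element evicts at most a quarter of its own weight, so
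\begin{equation}\label{eq:evict}
w(U\setminus J)\leq w(U)/4.
\end{equation}

\begin{claim}\label{cl:charge}
Every feasible $O\subseteq Q\cap(V\cup V')$ satisfies $w(O)\leq(4k+1)\,w(U)$.
\end{claim}
\begin{proof}
Let $y_i(e)$ be the largest $\theta>0$ for which $U_{\geq\theta}$ spans $e$ in matroid $i$, or $0$ if there is none. If $e$ was rejected, then each of its circuits shows that $y_i(e)\geq w(c_i)$. Hence $w(e)<4w(C)\leq 4\sum_{i=1}^k y_i(e)$. Since $O$ is independent in matroid $i$, the set $U_{\geq\theta}$ spans at most $|U_{\geq\theta}|$ of its elements. Therefore
$$\sum_{e\in O}y_i(e)=\int_0^\infty|\{e\in O\mid y_i(e)\geq\theta\}|\,d\theta\leq\int_0^\infty|U_{\geq\theta}|\,d\theta=w(U).$$
Summing over $i$ gives $w(O\setminus U)\leq 4k\,w(U)$. Adding $w(O\cap U)\leq w(U)$ proves the claim.
\end{proof}

By~\eqref{eq:walk}, \eqref{eq:evict}, Claim~\ref{cl:half} and Claim~\ref{cl:charge},
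$$\nonadap\geq\Ex[w(J\cap V')]\geq\Ex[w(U\cap V')]-\frac{\Ex[w(U)]}{4}\geq\frac{\Ex[w(U)]}{4}\geq\frac{\adap}{16k+4}.$$

\medskip
We now prove the lower bound. Let $T=k-1$ and $N=2^T$. The elements are the nonempty strings of length at most $T$ over the alphabet $\{0,1\}^T$. We write $s_i[j]$ for the $j$-th bit of the $i$-th symbol of $s$. Every element has weight $1$ and is active with probability $1/N$. We define $\spine(h)$ and $K(h)$ as in Section~\ref{sec:tree}, and let $\cp$ consist of all subsets of the sets $K(h)$. A set $X$ is feasible if it has at most one element of each depth, and
\begin{equation}\label{eq:bit}
u_i[j]=s_i[j]\qquad\text{for all $u,s\in X$ with $i=|u|<|s|=j$.}
\end{equation}

\begin{claim}\label{cl:partition}
This system is an intersection of $k$ partition matroids.
\end{claim}
\begin{proof}
One matroid allows a single element of each depth. Color each pair of depths $i<j$ by $i+j \bmod T$. Distinct pairs of the same color are disjoint. For each of the $T$ colors we define one more matroid. For every pair $i<j$ of that color and every $\beta\in\{0,1\}$, it has the part
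$$\{u\mid |u|=i,\ u_i[j]=\beta\}\cup\{s\mid |s|=j,\ s_i[j]=1-\beta\}.$$
All other elements form singleton parts, and every part has capacity $1$. Elements of depths $i<j$ share a part in one of these matroids exactly when they violate~\eqref{eq:bit}.
\end{proof}

Every spine is feasible. So the adaptive policy from the proof of Lemma~\ref{lem:hard}(a) shows that $\adap\geq(1-(1-1/N)^N)\,T\geq(1-1/e)\,T$.

\begin{claim}\label{cl:nonadap}
It holds that $\nonadap\leq 2\log T+4$.
\end{claim}
\begin{proof}
Fix $h$ and depths $t_1<\cdots<t_m$. We count the feasible subsets of $K(h)$ that occupy exactly these depths. An element of $K(h)$ of a given depth is specified by its last symbol, since its earlier symbols are those of $h$. By~\eqref{eq:bit}, the last symbol of the element of depth $t_\ell$ must agree with $h_{t_\ell}$ on the $m-\ell$ bits $t_{\ell+1},\ldots,t_m$. So there are $N^m2^{-m(m-1)/2}$ such subsets, and each is entirely active with probability $N^{-m}$. By a union bound, the probability that the reward is at least $m$ is at most
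$$T^m\,2^{-m(m-1)/2}.$$
This is at most $2^{-m}$ when $m\geq 2\log T+3$. Summing these tail probabilities over $m\geq1$, and bounding the earlier ones by $1$, proves the claim.
\end{proof}

The lower bound follows from Claims~\ref{cl:partition} and~\ref{cl:nonadap} and the bound on $\adap$.
\end{proof}

\section{Open Problems}
We have determined the asymptotic loss for weighted $k$-extendible systems and $k$-systems, both in stochastic probing and in single-pass streaming. For intersections of $k$ matroids, the adaptivity gap remains undetermined between $\Omega(k/\log k)$ and $O(k)$, even for partition matroids with unit weights.

A second question concerns submodular objectives over $k$-systems, where the best streaming ratio now lies between $\Omega(k^2)$ and the $O(k^2\log k)$ of \cite{hkfk}. Finally, our streams reveal the hidden path by the end of the first pass. It would be interesting to know whether two passes, or a uniformly random arrival order, suffice for a ratio of $O(k)$ in weighted $k$-extendible systems.

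\end{document}
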